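\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OK}[1]{\mathcal{O}_{#1}}
\newcommand{\OKPlus}[1]{\mathcal{O}_{#1}^{+}}
\newcommand{\BQ}[2]{\Q\big(\sqrt{#1},\sqrt{#2}\big)}

\title[Indecomposables over Biquadratic Fields]{Indecomposables over Biquadratic Fields without Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the theorem of \v{C}ech, Lachman, Svoboda, Tinkov\'a and Zemkov\'a on indecomposable integers of a quadratic field that stay indecomposable in a biquadratic field. The theorem is obtained in the stronger form due to Man. The proof consists in replacing $\sqrt q$ by a smaller rational integer, which turns a decomposition in $\BQ pq$ into a decomposition in $\Q(\sqrt p)$. No description of the indecomposables and no Diophantine approximation is needed.
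\end{abstract}

\maketitle

\section{Introduction}

Lagrange's four-square theorem leads to the question of which positive definite quadratic forms over a totally real number field are universal, that is, represent every totally positive integer. An important obstacle to universality comes from the indecomposables, the totally positive integers that are not sums of two such integers. Siegel \cite{Si} used them in his work on sums of squares. Blomer and Kala \cite{BK} used them to find real quadratic fields over which universal forms need arbitrarily many variables, and Kala and Svoboda \cite{KS} obtained such a result for multiquadratic fields.

In a real quadratic field, the indecomposables can be read off from a continued fraction \cite{DS}. \v{C}ech, Lachman, Svoboda, Tinkov\'a and Zemkov\'a \cite[Theorem 1.1]{CLSTZ} gave conditions under which these elements stay indecomposable in a biquadratic extension. Their proof uses best approximations and treats convergents and semiconvergents separately. Kr\'asensk\'y, Tinkov\'a and Zemkov\'a \cite{KTZ} handled further elements and showed that some condition is necessary. Man \cite[Theorem 4.3]{Man} then removed the continued fractions from the hypotheses, which settled a conjecture from \cite{KTZ}. As his introduction explains, his proof rests on the correspondence between indecomposables and best one-sided Diophantine approximations.

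We give a direct proof of the theorem in this stronger form. The cases 1--4 in the statement are the usual normalizations of $p$ and $q$ modulo $4$, listed in Section~\ref{sec:prelim}.

\begin{theorem}[\cite{CLSTZ,Man}]\label{thm:main}
Let $K=\BQ pq$ be a real biquadratic field, with $(p,q)$ in one of the cases 1--4, and put $r=pq/\gcd(p,q)^2$. Every indecomposable of the subfield $F$ is indecomposable in $K$ in each of the following situations:
\begin{enumerate}[(a)]
\item $F=\Q(\sqrt p)$ and $p<r$;
\item $F=\Q(\sqrt q)$, with no further condition in the cases 1--3, and with $q<r$ in the case 4;
\item $F=\Q(\sqrt r)$ and $r<p$.
\end{enumerate}
\end{theorem}

This contains all seven assertions of \cite[Theorem 1.1]{CLSTZ}. The unconditional part of (b) is one of them. The other six arise by replacing each of our three inequalities, say $m<n$ with $F=\Q(\sqrt m)$, by either of two stronger hypotheses. The first is that $\sqrt n>\sqrt m$ and the element is a convergent. The second is that $\sqrt n>M_m\sqrt m$, where $M_m\geq1$ is the largest partial quotient of odd index of $\sqrt m$, or of $\frac{\sqrt m-1}2$ if $m\equiv1\pmod 4$.

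For the unconditional part of (b), the authors of \cite{CLSTZ} delete the terms with $\sqrt p$ and $\sqrt r$ from a supposed decomposition. This argument is our starting point. What we add is that a square root can be replaced not only by $0$, but by any smaller positive rational number, and that the substitution $\sqrt q\mapsto\gcd(p,q)$ always preserves integrality. The whole theorem follows from this. The only result we quote in the proof is the classical list of integral bases of biquadratic fields.

Section~\ref{sec:prelim} fixes notation and recalls these bases. The theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:examples} illustrates the role of the inequality $p<r$.

\section{Preliminaries}\label{sec:prelim}

Let $F$ be a totally real number field with ring of integers $\OK F$. An element of $F$ is \emph{totally positive} if its image under every embedding $F\to\mathbb R$ is positive, and $\OKPlus F$ stands for the set of totally positive elements of $\OK F$. We call $\alpha\in\OKPlus F$ \emph{indecomposable in $F$} if there are no $\beta,\gamma\in\OKPlus F$ with $\alpha=\beta+\gamma$.

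Given distinct squarefree integers $p,q>1$, we write
\[
K=\BQ pq,\qquad g=\gcd(p,q),\qquad r=\frac{pq}{g^2}.
\]
After a permutation of $p,q,r$, the pair $(p,q)$ belongs to one of the rows below, and the last column is then a $\Z$-basis of $\OK K$ by a theorem of Williams \cite[Theorem 2]{Wi}.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|l|l}
\text{case} & \text{congruences modulo }4 & \text{integral basis}\\ \hline
1 & p\equiv2,\ q\equiv3 & 1,\ \sqrt p,\ \sqrt q,\ \frac{\sqrt p+\sqrt r}2\\
2 & p\equiv2,\ q\equiv1 & 1,\ \sqrt p,\ \frac{1+\sqrt q}2,\ \frac{\sqrt p+\sqrt r}2\\
3 & p\equiv3,\ q\equiv1 & 1,\ \sqrt p,\ \frac{1+\sqrt q}2,\ \frac{\sqrt p+\sqrt r}2\\
4\mathrm a & p\equiv q\equiv1,\ g\equiv1 & 1,\ \frac{1+\sqrt p}2,\ \frac{1+\sqrt q}2,\ \frac{1+\sqrt p+\sqrt q+\sqrt r}4\\
4\mathrm b & p\equiv q\equiv1,\ g\equiv3 & 1,\ \frac{1+\sqrt p}2,\ \frac{1+\sqrt q}2,\ \frac{1-\sqrt p+\sqrt q+\sqrt r}4
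\end{array}
\]
The last two rows together form the case 4. In this case $g\equiv p/g\equiv q/g\pmod 4$, so our subdivision is the same as in \cite{CLSTZ}. In every row $q$ is odd, hence so is $g$, and $r\equiv g^2r=pq\equiv p\pmod 4$.

\section{Indecomposable elements from quadratic subfields}\label{sec:proof}

We first show that replacing a square root by a smaller number carries decompositions down to the subfield, provided that integers go to integers.

\begin{lemma}\label{lem:subst}
Let $F$ be a quadratic subfield of $K$, and write $K=F(\sqrt d)$ with a positive integer $d$. For a rational number $t$ with $0\leq t<\sqrt d$, define the $F$-linear map
\[
\varphi\colon K\to F,\qquad \varphi\big(x+y\sqrt d\big)=x+yt\qquad(x,y\in F).
\]
If $\varphi(\OK K)\subseteq\OK F$, then every indecomposable of $F$ is indecomposable in $K$.
\end{lemma}

\begin{proof}
Let $x+y\sqrt d$ be totally positive. Each embedding $\sigma$ of $F$ extends to $K$ with either sign of $\sqrt d$, so both numbers $\sigma(x)\pm\sigma(y)\sqrt d$ are positive. The number $\sigma(x)+\sigma(y)t$ lies between them, and so it is positive too. Hence $\varphi(\OKPlus K)\subseteq\OKPlus F$.

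If now $\alpha\in\OKPlus F$ equals $\beta+\gamma$ with $\beta,\gamma\in\OKPlus K$, then $\alpha=\varphi(\alpha)=\varphi(\beta)+\varphi(\gamma)$ is a decomposition in $F$.
\end{proof}

We apply the lemma twice. The choice $t=0$ recovers the argument of \cite[Proposition 3.7]{CLSTZ}.

\begin{proposition}\label{prop:q}
In the cases 1--3, every indecomposable of $F=\Q(\sqrt q)$ is indecomposable in $K$.
\end{proposition}

\begin{proof}
Take $d=p$ and $t=0$ in Lemma~\ref{lem:subst}. Then $\varphi(\sqrt p)=\varphi(\sqrt r)=0$, so each element of the integral basis either lies in $\OK F$ and is fixed, or is sent to $0$.
\end{proof}

The second choice is $t=g$.

\begin{proposition}\label{prop:p}
In all the cases 1--4, if $p<r$, then every indecomposable of $F=\Q(\sqrt p)$ is indecomposable in $K$.
\end{proposition}

\begin{proof}
The inequality $p<r=pq/g^2$ says that $g<\sqrt q$, so we may take $d=q$ and $t=g$ in Lemma~\ref{lem:subst}. Since $\sqrt r=\frac{\sqrt p}{g}\sqrt q$, we have
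\[
\varphi(\sqrt q)=g,\qquad \varphi(\sqrt r)=\sqrt p.
\]
It remains to see that $\varphi$ maps the integral basis into $\OK F$. The first two basis elements lie in $\OK F$ and are fixed. The third goes to $g$ or $\frac{1+g}2$, and both are integers as $g$ is odd. The fourth goes to
\[
\sqrt p\ \ \text{(cases 1--3)},\qquad
\frac{g-1}4+\frac{1+\sqrt p}2\ \ \text{(case 4a)},\qquad
\frac{g+1}4\ \ \text{(case 4b)},
\]
which lies in $\OK F$ by the congruences defining the respective case.
\end{proof}

The rest of the theorem follows by symmetry.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is Proposition~\ref{prop:p}. Part (b) is Proposition~\ref{prop:q} in the cases 1--3. In the case 4, it is part (a) for the triple $(q,p,r)$, which is again in the case 4. Part (c) is part (a) for the triple $(r,q,p)$, which is in one of the cases 1--4 because $r\equiv p\pmod4$.
\end{proof}

The next two remarks are not needed for the theorem.

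\begin{remark}
One can write $\varphi(\beta)=\operatorname{Tr}_{K/F}(\delta\beta)$ with the totally positive element $\delta=\frac12\big(1+t/\sqrt d\big)$. Lemma~\ref{lem:subst} is thus a relative version of a criterion used by Kala and Tinkov\'a \cite{KT}: an element $\alpha\in\OKPlus K$ is indecomposable if $\operatorname{Tr}_{K/\Q}(\delta\alpha)=1$ for some totally positive $\delta$ in the codifferent. The identity $u\sqrt q+v\sqrt r=\frac{\sqrt q}{g}(ug+v\sqrt p)$, which suggests the value $t=g$, already appears in the approximation estimates of \cite[Proposition 3.8]{CLSTZ}.
\end{remark}

\begin{remark}
The same maps carry down decompositions of quadratic forms, which are studied over biquadratic fields by Fry\v{s}ov\'a and Tinkov\'a \cite{FT}. Let $F$ be as in Theorem~\ref{thm:main}, and suppose that an $n$-ary form $Q$ over $\OK F$ equals $Q_1+Q_2$, where the $Q_i$ are nonzero totally positive semidefinite forms over $\OK K$. Applying $\varphi$ to the coefficients gives $Q=Q_1^\varphi+Q_2^\varphi$ over $\OK F$, with $Q_i^\varphi(v)=\varphi(Q_i(v))$ for $v\in F^n$. Hence $Q_i^\varphi$ is totally positive semidefinite. It is nonzero, because $Q_i(v)$ is nonzero, and thus totally positive, for some $v\in\Z^n$. It is classical (its off-diagonal coefficients are divisible by $2$) whenever $Q_i$ is. So Theorem~\ref{thm:main} also holds for additively indecomposable forms in any number of variables, with or without the restriction to classical forms.
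\end{remark}

\section{Examples}\label{sec:examples}

We follow one element into two biquadratic fields. Since $\sqrt{10}=[3,\overline6]$, the element $\alpha=7+2\sqrt{10}=1+2(3+\sqrt{10})$ is a totally positive semiconvergent but not a convergent. By \cite{DS}, it is indecomposable in $\Q(\sqrt{10})$.

\subsection{The field $\BQ{10}{3}$}
Here $(p,q,r)=(10,3,30)$ and $g=1$. As $M_{10}=6$ and $\sqrt{30}<6\sqrt{10}$, the element $\alpha$ is not covered by \cite[Theorem 1.1]{CLSTZ}. Proposition~\ref{prop:p} shows that it stays indecomposable, by means of the map
\[
a+b\sqrt{10}+c\sqrt3+e\sqrt{30}\longmapsto(a+c)+(b+e)\sqrt{10}.
\]

\subsection{The field $\BQ{10}{5}$}
Here $(p,q,r)=(10,5,2)$ and $g=5>\sqrt5$. By \cite[Example 4.6]{KTZ}, there is a decomposition
\[
\alpha=\left(\frac{7+\sqrt5}2+\sqrt2+\sqrt{10}\right)+\left(\frac{7-\sqrt5}2-\sqrt2+\sqrt{10}\right),
\]
so the hypothesis $p<r$ cannot be dropped. The substitution $\sqrt5\mapsto5$ still sends the two summands to algebraic integers, namely $6+2\sqrt{10}$ and $1$, but the first of these is not totally positive.

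\end{document}
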